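\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{\large\bf A short proof of the asymptotic total geodesy of local
holomorphic curves exiting a bounded symmetric domain,\\ with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chan and Mok proved that the second fundamental form of a local holomorphic
curve exiting a bounded symmetric domain tends to zero at a general boundary
point. We give a short elementary proof. Along the curve, the first derivatives
of the K\"ahler potential have at worst a simple pole at the boundary, and the
theorem follows on clearing the pole and differentiating twice. The argument
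uses only that the domain is convex and homogeneous and that its Bergman kernel
is the reciprocal of a polynomial. It also shows that the second fundamental
form decays linearly, which is optimal. In particular, there are no holomorphic
isometries of the Poincar\'e disk of the second kind in the sense of Mok.
\end{abstract}

\section{Introduction}

Throughout the article $\Omega\Subset\mathbb C^N$ is the Harish-Chandra
realization of a bounded symmetric domain, possibly reducible, $ds_\Omega^2$ is
its Bergman metric, and $\Delta\subset\mathbb C$ is the unit disk. Holomorphic
isometries into $\Omega$ from an irreducible bounded symmetric domain of rank
at least $2$ are totally geodesic (Mok \cite{Mo89}, Clozel-Ullmo \cite{CU03}).
Those from $\Delta$ need not be, but they are proper and algebraic, and so
continue across a general point of the unit circle (Mok \cite{Mo12}). One is
thus led to ask how a holomorphic curve bends as it crosses $\partial\Omega$.
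The answer is the main theorem of Chan-Mok \cite[Theorem 1]{CM22}. Our purpose
is to give a short proof of it, in the following quantitative form.

\begin{thm}\label{main}
Let $U\subset\mathbb C$ be an open disk centered on $\partial\Delta$, and let
$\mu:U\to\mathbb C^N$ be a holomorphic embedding which sends $U\cap\Delta$ into
$\Omega$ and $I:=U\cap\partial\Delta$ into $\partial\Omega$. Write $\sigma$ for
the second fundamental form of the curve
$\mu(U\cap\Delta)\subset(\Omega,ds_\Omega^2)$. There is a set $E\subset I$,
without accumulation points in $U$, such that for every $b\in I\setminus E$
\[
\|\sigma(\mu(w))\|=O(1-|w|)\qquad\text{as } w\to b,\ w\in U\cap\Delta .
\]
In particular, $\|\sigma(\mu(w))\|\to0$ as $w\to b$.
\end{thm}

The last assertion is the theorem of Chan and Mok, who express it by saying that
$\mu$ is asymptotically totally geodesic at a general boundary point. The rate
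cannot be improved, and the set $E$ cannot be omitted (Remark \ref{sharp}). For
holomorphic isometries we obtain the corresponding form of
\cite[Theorem 2]{CM22}.

\begin{thm}\label{isom}
Let $\lambda>0$, let $f:(\Delta,\lambda ds_\Delta^2)\to(\Omega,ds_\Omega^2)$ be
a holomorphic isometry, and let $\sigma$ be the second fundamental form of its
image. For all but finitely many $b\in\partial\Delta$ we have
$\|\sigma(f(w))\|=O(1-|w|)$ as $w\to b$.
\end{thm}

The boundary behavior of $\sigma$ was studied in Mok \cite{Mo09}. It is shown
there that if an isometry $f$ is asymptotically totally geodesic but not totally
geodesic, then $\|\sigma\|$ vanishes at a general boundary point to the order
$1$ or $\frac12$; accordingly $f$ is said to be of the first or of the second
kind. By Theorem \ref{isom} the second kind does not occur. For products of
balls this is already in \cite{Mo09}. The asymptotic total geodesy of all
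isometries was announced in Mok \cite{Mo11}, and Theorem \ref{main} for curves
exiting at smooth points of $\partial\Omega$ is due to Mok \cite{Mo14}.

The only earlier proof of asymptotic total geodesy in general that we know of is
that of \cite{CM22}. It rescales the curve to an isometrically embedded
Poincar\'e disk, places that disk inside a tube domain with the help of the
classification of bounded symmetric domains, and concludes by the
Poincar\'e-Lelong equation. It does not give the linear rate, which we have not
found elsewhere in this generality.

We estimate $\sigma$ directly. Let $\varphi$ be the logarithm of the Bergman
kernel on the diagonal, and consider the functions
\[
A_j(w)=(1-|w|^2)\,\frac{\partial\varphi}{\partial\bar z_j}(\mu(w)),
\qquad 1\le j\le N .
\]
They are bounded along each radius by Harnack's inequality. Being quotients of
real-analytic functions, they therefore extend across a general point of $I$
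(Section \ref{pole}). On the other hand, the derivatives
$\partial^2A_j/\partial w^2$ are the covariant components of a vector whose
normal part is $(1-|w|^2)\,\sigma(\mu',\mu')$. Their boundedness gives the
theorem (Section \ref{proof}). The rank and type of $\Omega$, and the boundary
stratum through which the curve exits, play no role.

Several ingredients have been used before, although we prove them here. Lemma
\ref{metric} is from \cite{Mo14} and \cite[Section 2.1]{CM22}. The extension of
bounded quotients of real-analytic functions is applied to curvature quantities
in \cite{Mo09} and \cite[Section 3.2]{CM22}. Inequality \eqref{hopf} is a form
of the Hopf lemma; for isometries it is derived in \cite[Section 4.1.2]{CM22}
from an estimate of Mercer \cite{Me93}. The identities \eqref{kahler} are
classical, and underlie Bergman's representative coordinates. Our contribution
is to apply these tools to the functions $A_j$ rather than to the curvature.

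\section{Preliminaries}

\subsection{The Bergman metric in Harish-Chandra coordinates}

The domain $\Omega$ is homogeneous, and it is circular about the origin. The
proof of Theorem \ref{main} relies on two further classical facts.
\begin{enumerate}
\item[(a)] $\Omega$ is convex (the Hermann Convexity Theorem,
cf.\ Wolf \cite{Wol72}).
\item[(b)] The Bergman kernel of $\Omega$ is $K_\Omega(z,\zeta)=1/Q(z,\zeta)$,
where $Q$ is a polynomial in $(z,\bar\zeta)$
(cf.\ Loos \cite[Theorem 2.10]{Lo77}).
\end{enumerate}
In particular $Q$ has no zeros on $\Omega\times\Omega$. Put
$\varphi(z)=-\log Q(z,z)$, and let subscripts on $\varphi$ denote partial
derivatives. The Bergman metric is given on $(1,0)$-vectors by
\[
\langle u,v\rangle=\sum_{i,j}\varphi_{i\bar j}\,u_i\bar v_j,\qquad
\|v\|^2=\langle v,v\rangle ,
\]
while $|v|$ will denote the Euclidean norm.

Homogeneity has two consequences that we need. First, $Q(p,p)=0$ for
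$p\in\partial\Omega$. Otherwise the $\varphi_{i\bar j}$ would be bounded near
$p$ and the segment from $0$ to $p$ would have finite length, whereas a
homogeneous metric is complete. Secondly, there is a constant $C_0$ such that
\begin{equation}\label{eucl}
|v|\le C_0\|v\|\qquad\text{for all } z\in\Omega,\ v\in T_z(\Omega).
\end{equation}
Indeed, write $v=d\gamma_0(u)$, where $\gamma\in\mathrm{Aut}(\Omega)$ and
$\gamma(0)=z$. As $\Omega$ is bounded, the Cauchy estimates bound $d\gamma_0$
independently of $\gamma$. Hence $|v|\le C_0\|u\|=C_0\|v\|$.

\subsection{The induced metric on the curve}\label{induced}

Let $\mu$, $U$ and $I$ be as in Theorem \ref{main}, and put $\rho=1-|w|^2$. The
arc $I$ is connected, and $\rho$ and $\theta=\arg w$ are real-analytic
coordinates near each of its points. A real-analytic function $h:U\to\mathbb C$
thus has an expansion $h=\sum_{n\ge0}h_n(\theta)\rho^n$ along $I$. For $m\ge1$,
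\begin{equation}\label{divide}
\begin{gathered}
\text{if $h(tb)=O\big((1-t)^m\big)$ as $t\to1^-$ for each $b\in I$,}\\
\text{then $h/\rho^m$ is real-analytic on $U$,}
\end{gathered}
\end{equation}
because the hypothesis says that $h_0,\dots,h_{m-1}$ vanish at each point of
$I$. No uniformity in $b$ is required.

\begin{lem}[cf.\ \cite{Mo14,CM22}]\label{metric}
We have $Q(\mu,\mu)=\rho^m\chi$, where $m\ge1$ is an integer, $\chi$ is
real-analytic on $U$, and $E:=\{b\in I:\chi(b)=0\}$ has no accumulation point in
$U$. If $b\in I\setminus E$, then $\rho^2\|\mu'\|^2\to m$ as $w\to b$ in
$U\cap\Delta$.
\end{lem}

\begin{proof}
The real-analytic function $h=Q(\mu,\mu)$ is positive on $U\cap\Delta$ and zero
on $I$. Let $m\ge1$ be the least index with $h_m\not\equiv0$, and put
$\chi=h/\rho^m$. Then $\chi|_I=h_m$ has isolated zeros. Near a point
$b\in I\setminus E$ the function $\chi$ is positive, and
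\[
\|\mu'\|^2=\partial_w\partial_{\bar w}(\varphi\circ\mu)
=\partial_w\partial_{\bar w}(-m\log\rho-\log\chi)=\frac m{\rho^2}+O(1).
\qedhere
\]
\end{proof}

\section{Boundary behavior of the derivatives of the potential}\label{pole}

\begin{pro}\label{extend}
The functions $A_j=\rho\cdot(\varphi_{\bar j}\circ\mu)$ on $U\cap\Delta$,
$1\le j\le N$, extend real-analytically across every point of $I\setminus E$.
\end{pro}

\begin{proof}
Let $\delta(z)$ be the Euclidean distance from $z\in\Omega$ to $\partial\Omega$,
let $d$ be the degree of $Q$, and let $e_j$ be the $j$-th coordinate vector. The
polynomial $P(\xi)=Q(z+\xi e_j,z)$ has at most $d$ roots $\xi_k$, counted with
multiplicity. By (b) they all satisfy $|\xi_k|\ge\delta(z)$. Hence
\begin{equation}\label{grad}
|\varphi_{\bar j}(z)|=|\varphi_j(z)|=\left|\frac{P'(0)}{P(0)}\right|
=\Big|\sum_k\frac1{\xi_k}\Big|\le\frac d{\delta(z)} .
\end{equation}

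By (a), $\delta$ is the infimum of the real affine functions $\ell$ which are
positive on $\Omega$ and have gradient of length $1$. Given $b\in I$, choose
$s>0$ so small that the open disk with center $a=(1-s)b$ and radius $s$ lies in
$U\cap\Delta$. Each $\ell\circ\mu$ is positive and harmonic on this disk, so
Harnack's inequality gives $\ell(\mu(tb))\ge\frac{1-t}{2s}\,\ell(\mu(a))$ for
$1-s\le t<1$. Taking the infimum over $\ell$, we get
\begin{equation}\label{hopf}
\delta(\mu(tb))\ge\frac{1-t}{2s}\,\delta(\mu(a)).
\end{equation}
By \eqref{grad} and \eqref{hopf}, $A_j(tb)$ stays bounded as $t\to1^-$, for each
$b\in I$.

The function $h=-\rho\,\frac{\partial Q}{\partial\bar\zeta_j}(\mu,\mu)$ is
real-analytic on $U$, and on $U\cap\Delta$ it equals
$Q(\mu,\mu)A_j=\rho^m\chi A_j$. By \eqref{divide}, $h/\rho^m$ is real-analytic
on $U$. Therefore $A_j=(h/\rho^m)/\chi$ extends real-analytically to wherever
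$\chi\ne0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\nabla$ be the Levi-Civita connection of $ds_\Omega^2$, and let
$\nu=\sigma(\mu',\mu')$ be the component of $\nabla_{\mu'}\mu'$ orthogonal to
$\mu'$. Then $\|\sigma\|=\|\nu\|/\|\mu'\|^2$, up to a constant factor which
depends only on conventions.

Put $F_j=\varphi_{\bar j}\circ\mu$. The Christoffel symbols of a K\"ahler metric
with potential $\varphi$ satisfy
$\sum_l\varphi_{l\bar j}\Gamma_{ik}^l=\varphi_{ik\bar j}$. Since $\mu$ is
holomorphic, the chain rule gives
\begin{equation}\label{kahler}
\begin{aligned}
\partial_wF_j&=\sum_i\varphi_{i\bar j}\,\mu_i',\\
\partial_w^2F_j&=\sum_i\varphi_{i\bar j}\,\mu_i''
+\sum_{i,k}\varphi_{ik\bar j}\,\mu_i'\mu_k'
=\sum_i\varphi_{i\bar j}\,(\nabla_{\mu'}\mu')_i .
\end{aligned}
\end{equation}
From $A_j=(1-w\bar w)F_j$ we have
$\partial_w^2A_j=\rho\,\partial_w^2F_j-2\bar w\,\partial_wF_j$, and hence
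\begin{equation}\label{key}
\sum_j(\partial_w^2A_j)\,\bar\nu_j
=\big\langle\rho\,\nabla_{\mu'}\mu'-2\bar w\,\mu',\ \nu\big\rangle
=\rho\,\|\nu\|^2 .
\end{equation}

Let $b\in I\setminus E$. By Proposition \ref{extend}, the vector
$(\partial_w^2A_1,\dots,\partial_w^2A_N)$ has Euclidean norm at most some
constant $C_1$ near $b$. Then \eqref{key} and \eqref{eucl} give
$\rho\|\nu\|^2\le C_1|\nu|\le C_0C_1\|\nu\|$, so that $\|\nu\|\le C_0C_1/\rho$.
By Lemma \ref{metric} we conclude that
\[
\|\sigma(\mu(w))\|=\frac{\|\nu\|}{\|\mu'\|^2}
\le\frac{C_0C_1}{\rho^2\|\mu'\|^2}\,\rho=O(1-|w|)
\qquad\text{as } w\to b .
\]
This proves Theorem \ref{main}.\qed

\begin{rem}\label{sharp}
Take $\Omega=\Delta^2$, $U=\{|w-1|<1\}$ and
$\mu(w)=\big(w,\frac{1+w}{3-w}\big)$. Under the Cayley transform
$\tau=\sqrt{-1}\,\frac{1+w}{1-w}$ in the source and in both factors, $\mu$
becomes $\tau\mapsto(\tau,\tau+\sqrt{-1})$. Put
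$y=\operatorname{Im}\tau=\rho/|1-w|^2$. In these coordinates the metric along
the curve is diagonal with entries $\frac1{2y^2}$ and $\frac1{2(y+1)^2}$, the
tangent vector is $(1,1)$, and its covariant derivative is
$\sqrt{-1}\,\big(\frac1y,\frac1{y+1}\big)$. Thus
\[
\|\sigma\|^2=\frac{2y^2(y+1)^2}{\big(y^2+(y+1)^2\big)^3}.
\]
At each $b\in I\setminus\{1\}$, $\|\sigma\|$ vanishes to the order exactly $1$.
It does not tend to $0$ at $b=1$, since it is a positive constant on the
horocycle $y=1$.
\end{rem}

\section{Application to holomorphic isometries}

As in \cite{CM22}, the passage to isometries uses the extension theorem of Mok
\cite{Mo12}: a holomorphic isometry
$f:(\Delta,\lambda ds_\Delta^2)\to(\Omega,ds_\Omega^2)$ is a proper embedding
whose graph lies in an affine algebraic curve in $\mathbb C\times\mathbb C^N$.
This result was not used for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{isom}]
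Automorphisms of $\Omega$ preserve $\|\sigma\|$, so we may assume $f(0)=0$. The
components of $f$ and of $f'$ are algebraic functions. Hence, for all but
finitely many $b\in\partial\Delta$, the map $f$ continues to a holomorphic
embedding $\mu$ of a disk $U$ centered at $b$. Since $f$ is proper, $\mu$
satisfies the hypotheses of Theorem \ref{main}.

It remains to see that $E$ is empty. The isometry condition says that
$\log Q(f,f)-2\lambda\log\rho$ is harmonic on $\Delta$, so its Taylor series at
$0$ has no terms $w^k\bar w^l$ with $k,l\ge1$. It has no terms $w^k$ or
$\bar w^k$ with $k\ge1$ either, because $Q(z,0)$ and $Q(0,z)$ are constant by
the circularity of $\Omega$. Thus $Q(f,f)=Q(0,0)\rho^{2\lambda}$. In Lemma
\ref{metric} we therefore have $m=2\lambda$ and $\chi\equiv Q(0,0)\ne0$.
\end{proof}

\begin{rem}
Chan and Mok go on to prove the total geodesy of equivariant holomorphic maps
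between bounded symmetric domains, and of irreducible algebraic subsets of
$\Omega$ which admit compact quotients \cite[Section 5]{CM22}. Those arguments
use their main theorem only through the asymptotic total geodesy of isometries
of the Poincar\'e disk, which Theorem \ref{isom} supplies. We do not reprove
them here.
\end{rem}

\end{document}
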